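\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{announce}[1]{\par\medskip\noindent{\bfseries Theorem \ref{#1}.}\itshape}{\par\medskip}
\numberwithin{equation}{section}
\newcommand{\dens}{\operatorname{dens}}

\begin{document}

\title[Zippin's theorem for WCG spaces]{Zippin's theorem for weakly compactly generated Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Sobczyk and Zippin single out $c_0$ as the only infinite dimensional separable Banach space that is complemented in all of its separable superspaces. We find the spaces that play this role among the weakly compactly generated (WCG) spaces.

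A WCG space is complemented in every WCG space containing it if and only if it is isomorphic to $c_0(\Gamma)$ with $|\Gamma|<\aleph_\omega$. The sufficiency was known. If $n\ge1$ and the projections can be taken of norm at most $\lambda<2^{n+1}$, then the density of the space is less than $\aleph_n$, and the constant $2^{n+1}$ is sharp.

The main step is to show that, for a space $X$ with a projectional skeleton and density less than $\aleph_\omega$, the following are equivalent:
\begin{enumerate}
\item $X$ is isomorphic to some $c_0(\Gamma)$;
\item $X$ is separably injective;
\item $X$ is isomorphic to a complemented subspace of a $C(K)$ space and contains no copy of $C(\omega^\omega)$.
\end{enumerate}
In density $\aleph_\omega$ we construct a separably injective WCG space that is not complemented in any $C(K)$ space.
\end{abstract}

\maketitle

\section{Introduction}

The separable extension problem was settled in 1977, when Zippin \cite{Z} proved the converse of Sobczyk's theorem \cite{So}. Up to isomorphism, $c_0$ is the only infinite dimensional separable Banach space that is complemented in every separable space containing it. Recall that $X$ is \emph{separably injective} if every operator into $X$ from a subspace of a separable space extends to the whole space. Nonseparable spaces of this kind are plentiful. They include $\ell_\infty/c_0$, the spaces $C(K)$ with $K$ scattered of finite height, and many twisted sums \cite{ACCGM}, and no classification of them is in sight.

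Here we work in the class to which separable theorems most often extend, that of the weakly compactly generated (WCG) spaces, and in some larger classes. Argyros, Castillo, Granero, Jim\'enez and Moreno carried Sobczyk's half of the result over to this setting, and even to weakly Lindel\"of determined (WLD) spaces.

\begin{theorem}[\cite{ACGJM}]\label{sobczyk}
If $|\Gamma|\le\aleph_n$, every isometric copy of $c_0(\Gamma)$ in a WLD space is the range of a projection of norm at most $2^{n+1}$. Hence, if $|\Gamma|<\aleph_\omega$, every isomorphic copy of $c_0(\Gamma)$ in a WLD space is complemented.
\end{theorem}

They also showed that complementation can fail in a WCG space when $|\Gamma|=\aleph_\omega$. To our knowledge Zippin's half has remained open, even in density $\aleph_1$.

\begin{problem}\label{prob}
Let $X$ be a WCG space that is complemented in every WCG space containing it. Must $X$ be isomorphic to $c_0(\Gamma)$ for some $\Gamma$ with $|\Gamma|<\aleph_\omega$?
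\end{problem}

We answer this question affirmatively. Our spaces are real. We write $X\sim Y$ for isomorphic spaces, $B_X$ for the closed unit ball, $[A]$ for the closed linear span of $A$, and $\dens X$ for the density of $X$. The symbol $C(\omega^\omega)$ stands for the space of continuous functions on the ordinal interval $[0,\omega^\omega]$.

Zippin's theorem identifies the separable complemented subspaces of the space in Problem \ref{prob}, but it does not say how they fit together. The earlier characterizations of $c_0(\Gamma)$ assume some global structure. Granero \cite{Gr} treated complemented subspaces of $c_0(\Gamma)$, and the case of $C(K)$ spaces is treated in \cite{GKL} and \cite{M}. The closest work is that of Godefroy, Kalton and Lancien \cite{GKL}. They proved that a WCG space of density less than $\aleph_\omega$ with an equivalent asymptotically uniformly flat norm embeds in $c_0(\Gamma)$, and is isomorphic to such a space if it is also an $\mathcal L_\infty$ space. Spaces of density $\aleph_1$ all of whose separable subspaces embed in $c_0$ are discussed at the end of their paper. In Section \ref{decomp} we show that this separable information suffices.

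\begin{announce}{sum}
Let $X$ have a projectional skeleton and $\dens X<\aleph_\omega$. If every separable subspace of $X$ embeds in $c_0$, then $X$ is isomorphic to a $c_0$-sum of separable spaces and embeds in $c_0(\Gamma)$, where $|\Gamma|=\dens X$.
\end{announce}

Causey, Fovelle and Lancien \cite{CFL} proved that having an equivalent asymptotically uniformly flat norm is separably determined. For WCG spaces the embedding above, and with it the next theorem, can also be reached by combining their result with \cite{GKL}, although we have not seen this recorded. Our argument is direct and uses no renorming. It yields the following characterization in Section \ref{small}.

\begin{announce}{char}
Let $X$ be an infinite dimensional space with a projectional skeleton and $\dens X<\aleph_\omega$. Then $X$ is separably injective if and only if $X\sim c_0(\Gamma)$ for some $\Gamma$.
\end{announce}

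The full statement lists three more equivalent conditions. Section \ref{converse} solves Problem \ref{prob}, with no assumption on the density, and shows that the norms of the projections control the density.

\begin{announce}{main}
Let $\mathcal C$ be the class of Hilbert generated, of WCG, or of WLD spaces, and let $X\in\mathcal C$.
\begin{enumerate}
\item $X$ is complemented in every member of $\mathcal C$ containing it if and only if $X\sim c_0(\Gamma)$ with $|\Gamma|<\aleph_\omega$.
\item If $X$ is $\lambda$-complemented in every member of $\mathcal C$ containing it, $n\ge1$ and $\dens X\ge\aleph_n$, then $\lambda\ge2^{n+1}$.
\end{enumerate}
\end{announce}

By Theorem \ref{sobczyk} the bound in (2) is attained by $c_0(\omega_n)$. It was known that separably injective WCG spaces of density $\aleph_\omega$ need not be isomorphic to $c_0(\Gamma)$ (see \cite{ACGJM}, \cite{M} and \cite[Section 4]{ACCGM}). In Section \ref{example} we show that much more can go wrong.

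\begin{announce}{ex}
There is a Hilbert generated, separably injective M-space of density $\aleph_\omega$ that is not isomorphic to a complemented subspace of any $C(K)$ space.
\end{announce}

Section \ref{open} contains some questions that we leave open.

\section{Preliminaries}

We collect here the definitions and the known results on which the proofs rest.

A space $X$ is \emph{Hilbert generated} if some operator from a Hilbert space into $X$ has dense range. It is \emph{WCG} if $X=[A]$ for a weakly compact set $A$. It is \emph{WLD} if $X=[G]$ for a set $G\subset X\setminus\{0\}$ such that $\{g\in G:x^*(g)\ne0\}$ is countable for every $x^*\in X^*$. We call such a $G$ a \emph{countably supporting set}; see \cite{HMVZ}. If $X$ is nonseparable then $|G|=\dens X$, because $G$ is covered by the supports of a norming family of $\dens X$ functionals.

Each of these three properties implies the next. Each is stable under finite direct sums and passes from $X$ to $Z$ when some operator from $X$ into $Z$ has dense range. Separable spaces and the spaces $c_0(\Gamma)$ are Hilbert generated, and so is the $c_0$-sum of a sequence of Hilbert generated spaces.

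A \emph{projectional skeleton} on $X$ is a family $(P_s)_{s\in\Sigma}$ of projections with separable ranges. It is indexed by a directed set in which increasing sequences have suprema, and it satisfies the following conditions:
\begin{itemize}
\item $X=\bigcup_s P_sX$;
\item $P_sP_t=P_tP_s=P_s$ whenever $s\le t$;
\item $P_sX$ is the closure of $\bigcup_nP_{s_n}X$ whenever $(s_n)$ increases to $s$.
\end{itemize}
One may assume that $\sup_s\|P_s\|<\infty$ \cite{Ku}, and we always do. Every countable subset of $\Sigma$ has an upper bound, so every separable subspace of $X$ lies in some $P_sX$. Examples that need not be WLD include $L_1(\mu)$ and $C(K)$ with $K$ a Valdivia compactum.

\begin{proposition}[Kubi\'s \cite{Ku}]\label{kubis}
A Banach space $X$ is WLD if and only if it has a projectional skeleton such that $X^*=\bigcup_sP_s^*X^*$.
\end{proposition}

We need three characterizations of $c_0$. The first is Zippin's theorem \cite{Z}. The second comes from the work of Alspach \cite{A} and Benyamini \cite{B3}; see \cite[Section 5]{R}. The third is \cite[Theorem 2.2]{GKL}.

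\begin{proposition}\label{sep}
An infinite dimensional separable space $Y$ is isomorphic to $c_0$ in each of the following cases:
\begin{enumerate}
\item $Y$ is separably injective;
\item $Y$ is isomorphic to a complemented subspace of a $C(K)$ space and contains no copy of $C(\omega^\omega)$;
\item $Y$ is Lipschitz isomorphic to $c_0$.
\end{enumerate}
\end{proposition}

The spaces $c_0(\Gamma)$ are separably injective, and separable injectivity passes to complemented subspaces. If $Y$ and $X/Y$ are separably injective, then so is $X$ \cite[Section 3]{ACCGM}. We also use Kaplansky's theorem: a point in the weak closure of a subset of a Banach space lies in the weak closure of a countable part of that subset.

The cardinal $\aleph_\omega$ enters through a classical fact of Sierpi\'nski \cite{Si} and Kuratowski \cite{Kur}. For $m\ge1$ let
$$I_m=\omega_0\times\omega_1\times\dots\times\omega_{m-1}.$$
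A \emph{line} is a subset of $I_m$ obtained by fixing all coordinates but one. The free coordinate is its \emph{direction}, and $J_m$ denotes the set of lines. Each point lies on exactly $m$ lines, and two distinct lines have at most one common point.

\begin{lemma}\label{lines}
Suppose that a finite set $E_L\subset L$ is given for each $L\in J_m$. Then some point of $I_m$ belongs to none of the sets $E_L$.
\end{lemma}

\begin{proof}
This is clear for $m=1$. If $m>1$, there are $\aleph_{m-2}$ lines in the last direction. The corresponding sets $E_L$ therefore all miss some hyperplane $H=I_{m-1}\times\{\beta\}$. Every other line that meets $H$ is contained in $H$, and the inductive hypothesis applies to $H$.
\end{proof}

\section{Spaces whose separable subspaces embed in $c_0$}\label{decomp}

The goal of this section is to decompose spaces $X$ with the following property.
\begin{enumerate}
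\item[$(*)$] Every separable subspace of $X$ is isomorphic to a subspace of $c_0$.
\end{enumerate}
The first lemma turns $(*)$ into a statement about the whole space. It is a form of the separable determination result of \cite{CFL}, and we give a short proof.

\begin{lemma}\label{stable}
Suppose that $X$ satisfies $(*)$. There are a constant $C$ and a set $W\subset CB_X$ containing $0$ such that every $x\in W$ satisfies
$$x+(U_x\cap B_X)\subset W$$
for some weak neighborhood $U_x$ of $0$.
\end{lemma}

\begin{proof}
For $m\in\mathbb N$ let $W_m^0=mB_X$. Let $W_m^{\xi+1}$ consist of those $x\in W_m^\xi$ for which $x+(U\cap B_X)\subset W_m^\xi$ for some weak neighborhood $U$ of $0$, and take intersections at limit ordinals. These sets decrease, so they are eventually equal to a set $W_m$. It suffices to show that $0\in W_m$ for some $m$. Suppose that this fails.

For $x\notin W_m$ let $r_m(x)$ be the least $\xi$ with $x\notin W_m^\xi$. If in addition $\|x\|\le m$, then $r_m(x)$ is a successor $\xi+1$, and the set $\{y\in B_X:x+y\notin W_m^\xi\}$ meets every weak neighborhood of $0$. By Kaplansky's theorem it has a countable subset $A_m(x)$ with $0$ in its weak closure. Note that
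\begin{equation}\label{rank}
x+y\notin W_m\quad\text{and}\quad r_m(x+y)<r_m(x)\qquad\text{for }y\in A_m(x).
\end{equation}

Let $S$ be the smallest set that contains $0$ and contains $x+A_m(x)$ whenever $x\in S$ and $A_m(x)$ is defined. It is countable. By $(*)$ there are an operator $T:[S]\to c_0$ and $K\ge1$ with $\|y\|\le\|Ty\|\le K\|y\|$ for $y\in[S]$. Fix $m\ge K+1$. Starting with $x_0=0$, we choose $x_k\in S\setminus W_m$ such that
$$\|Tx_k\|\le K+1-2^{-k}.$$
Given $x_k$, we have $\|x_k\|\le m$, so $A_m(x_k)$ is defined and lies in $[S]$. Choose a finite set $F\subset\mathbb N$ such that $|(Tx_k)(j)|\le2^{-k-1}$ for $j\notin F$. Then choose $y\in A_m(x_k)$ such that $|(Ty)(j)|\le2^{-k-1}$ for $j\in F$, and put $x_{k+1}=x_k+y$. The coordinates of $Tx_{k+1}$ are bounded in absolute value by $K+1-2^{-k-1}$ on $F$ and by $K+2^{-k-1}$ off $F$. So the construction continues indefinitely. By \eqref{rank} the ordinals $r_m(x_k)$ strictly decrease, which is impossible.
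\end{proof}

Next we exclude the configuration formed in $C(\omega^\omega)$ by the point masses and the indicator functions of final segments.

\begin{lemma}\label{nested}
Suppose that $X$ satisfies $(*)$. There are no bounded families $(x_\alpha)_{\alpha<\omega^\omega}$ in $X$ and $(x^*_\gamma)_{\gamma<\omega^\omega}$ in $X^*$ such that
$$x^*_\gamma(x_\alpha)=\begin{cases}1&\text{if }\alpha<\gamma,\\0&\text{if }\alpha\ge\gamma.\end{cases}$$
In particular $X$ contains no copy of $C(\omega^\omega)$.
\end{lemma}

\begin{proof}
Suppose that such families exist, with all norms at most $M$. Let $W$ and $C$ be given by Lemma \ref{stable}, and fix an integer $N>2M^2C$. We choose decreasing ordinal intervals $[\alpha_k,\beta_k]$, $0\le k\le N$, such that $\alpha_k+\omega^{N-k}\le\beta_k$ and
$$z_k=\frac1{2M}\sum_{j=1}^k(x_{\alpha_j}-x_{\beta_j})\in W.$$
Start with $[\alpha_0,\beta_0]=[0,\omega^N]$ and $z_0=0$. Suppose that $k<N$ and that the $k$th interval has been chosen. It contains the ordinals $\eta_j=\alpha_k+\omega^{N-k-1}j$, $j<\omega$. The sequence $(x_{\eta_j})$ is bounded, and $U_{z_k}$ contains a neighborhood of $0$ defined by finitely many functionals. Hence there are $i<j$ with
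$$\frac{x_{\eta_i}-x_{\eta_j}}{2M}\in U_{z_k}\cap B_X.$$
The choice $\alpha_{k+1}=\eta_i$, $\beta_{k+1}=\eta_j$ has the required properties.

Now $\gamma=\beta_N$ satisfies $\alpha_k<\gamma\le\beta_k$ for all $k$. Thus $N/(2M)=x^*_\gamma(z_N)\le MC$, a contradiction.
\end{proof}

\begin{proposition}\label{wld}
If $X$ has a projectional skeleton and satisfies $(*)$, then $X$ is WLD.
\end{proposition}

\begin{proof}
Let $x^*\in X^*$ and let $\delta(s)$ be the norm of $x^*$ restricted to $\ker P_s$. This is a nonincreasing function of $s$. It attains its infimum $\delta$, because countable subsets of $\Sigma$ have upper bounds. If $\delta=0$ then $x^*=P_s^*x^*$ for some $s$. By Proposition \ref{kubis} we need only rule out $\delta>0$.

If $\delta>0$, we choose $s_\alpha\in\Sigma$ and $x_\alpha\in X$ recursively for $\alpha<\omega^\omega$. First take $s_\alpha$ such that $s_\alpha\ge s_\beta$ and $x_\beta\in P_{s_\alpha}X$ for all $\beta<\alpha$. Then take $x_\alpha\in\ker P_{s_\alpha}$ with $x^*(x_\alpha)=1$ and $\|x_\alpha\|\le2/\delta$. We have $P_{s_\gamma}x_\alpha=x_\alpha$ for $\alpha<\gamma$ and $P_{s_\gamma}x_\alpha=0$ for $\alpha\ge\gamma$. So the families $(x_\alpha)$ and $(P_{s_\gamma}^*x^*)$ contradict Lemma \ref{nested}.
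\end{proof}

We now add the neighborhoods $U_x$ to the usual construction of a projectional resolution of the identity. A similar scheme, driven by a norm, is used in \cite[Section 4]{GKL}.

\begin{lemma}\label{step}
Let $X$ satisfy $(*)$ and have a countably supporting set $G$, and let $C$ be as in Lemma \ref{stable}. Every set $A\subset G$ of uncountable cardinality $\kappa$ has a partition into nonempty sets $A_\alpha$, $\alpha<\kappa$, with $|A_\alpha|\le\max\{|\alpha|,\aleph_0\}$, that has the following property. If $\alpha_1<\dots<\alpha_k$ and $x_j\in[A_{\alpha_j}]$, then
\begin{gather}
\|x_1+\dots+x_l\|\le\|x_1+\dots+x_k\|\qquad(l\le k),\label{mono}\\
\tfrac12\max_j\|x_j\|\le\|x_1+\dots+x_k\|\le(C+1)\max_j\|x_j\|.\label{czero}
\end{gather}
\end{lemma}

\begin{proof}
For each $x\in X$ choose a finite set $F(x)\subset X^*$ that contains a norm one functional taking the value $\|x\|$ at $x$. If $x\in W$, we also require that the common kernel of $F(x)$ lie in $U_x$. Call a set $D\subset A$ \emph{saturated} if, for every $x$ in the rational span of $D$, all functionals in $F(x)$ vanish on $A\setminus D$.

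The union of a chain of saturated sets is saturated. Each $D\subset A$ lies in a saturated set of cardinality at most $\max\{|D|,\aleph_0\}$. To obtain one, add to $D$ the countably many points of $A$ at which some member of $F(x)$ is nonzero, for every $x$ in the rational span of $D$, and repeat this $\omega$ times.

Write $A=\{g_\alpha:\alpha<\kappa\}$ and put $D_0=\emptyset$. Let $D_{\alpha+1}$ be a saturated set of cardinality at most $\max\{|\alpha|,\aleph_0\}$ that contains $g_\alpha$ and properly contains $D_\alpha$. Take unions at limit ordinals. The sets $A_\alpha=D_{\alpha+1}\setminus D_\alpha$ partition $A$.

It is enough to prove the inequalities when each $x_j$ is in the rational span of $A_{\alpha_j}$ and $\|x_j\|\le1$, with $C+1$ as the right side of \eqref{czero}. The vector $s=x_1+\dots+x_l$ is in the rational span of the saturated set $D_{\alpha_l+1}$. So its norming functional in $F(s)$ vanishes on $x_{l+1},\dots,x_k$. This gives \eqref{mono}, and the lower estimate in \eqref{czero} follows.

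For the upper estimate let $t_1=0$ and $t_j=x_2+\dots+x_j$. Then $t_1\in W$. Suppose that $t_j\in W$ and $j<k$. Since $t_j$ is in the rational span of $D_{\alpha_j+1}$, all functionals in $F(t_j)$ vanish on $x_{j+1}$. Hence $x_{j+1}\in U_{t_j}\cap B_X$ and $t_{j+1}\in W$. Thus $t_k\in W$, and $\|x_1+t_k\|\le1+C$.
\end{proof}

\begin{theorem}\label{sum}
Let $X$ have a projectional skeleton and $\dens X<\aleph_\omega$. If every separable subspace of $X$ embeds in $c_0$, then $X$ is isomorphic to a $c_0$-sum of separable spaces and embeds in $c_0(\Gamma)$, where $|\Gamma|=\dens X$.
\end{theorem}

\begin{proof}
We may assume that $X$ is nonseparable. By Proposition \ref{wld} it has a countably supporting set $G$, and $|G|<\aleph_\omega$. We claim that each nonempty $A\subset G$ with $|A|\le\aleph_n$ has a partition into nonempty countable sets $G_i$ such that
$$2^{-n}\max_i\|x_i\|\le\Big\|\sum_ix_i\Big\|\le(C+1)^n\max_i\|x_i\|$$
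for all finite sums with $x_i\in[G_i]$. For $n=0$ the trivial partition works. If $n\ge1$ and $|A|=\aleph_n$, apply Lemma \ref{step} to $A$ and then the inductive hypothesis to each $A_\alpha$. This proves the claim. Taking $A=G$ we obtain
$$X\sim\Big(\sum_{i\in I}[G_i]\Big)_{c_0},\qquad|I|=\dens X.$$

For countable $J\subset I$ the sum over $J$ embeds in $c_0$. So the spaces $[G_i]$, $i\in J$, embed in $c_0$ with bounded distortion. Since $J$ is arbitrary, the same holds for the whole family. Therefore $X$ embeds in $c_0(I\times\mathbb N)$.
\end{proof}

\section{Separably injective spaces of density less than $\aleph_\omega$}\label{small}

To apply Theorem \ref{sum} we first draw the separable consequences of our hypotheses. The density plays no part in this step.

\begin{lemma}\label{upper}
Let $X$ be an infinite dimensional space with a projectional skeleton. Suppose that one of the following holds:
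\begin{enumerate}
\item[(a)] $X$ is separably injective;
\item[(b)] $X$ is isomorphic to a complemented subspace of a $C(K)$ space and contains no copy of $C(\omega^\omega)$;
\item[(c)] $X$ is Lipschitz isomorphic to some $c_0(\Lambda)$.
\end{enumerate}
Then every separable subspace of $X$ lies in a subspace isomorphic to $c_0$.
\end{lemma}

\begin{proof}
A separable subspace $Y_0$ lies in some infinite dimensional $P_sX$. Conditions (a) and (b) pass to $P_sX$, so in these cases $P_sX\sim c_0$ by Proposition \ref{sep}.

In case (c) we argue as in \cite{GKL}. Let $U:X\to c_0(\Lambda)$ be a Lipschitz isomorphism. Choose increasing sequences of separable subspaces $Y_n\supset Y_0$ and of countably infinite sets $\Lambda_n\subset\Lambda$ such that
$$U(Y_n)\subset c_0(\Lambda_n)\subset U(Y_{n+1}).$$
Then $U$ maps the closure of $\bigcup_nY_n$ onto $c_0(\bigcup_n\Lambda_n)$, and Proposition \ref{sep} applies to this closure.
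\end{proof}

\begin{theorem}\label{char}
Let $X$ be an infinite dimensional space with a projectional skeleton and $\dens X<\aleph_\omega$. The following are equivalent:
\begin{enumerate}
\item $X\sim c_0(\Gamma)$ for some $\Gamma$;
\item $X$ is separably injective;
\item $X$ is isomorphic to a complemented subspace of a $C(K)$ space and contains no copy of $C(\omega^\omega)$;
\item $X$ is Lipschitz isomorphic to some $c_0(\Lambda)$;
\item every separable subspace of $X$ lies in a subspace isomorphic to $c_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) implies (2) and (4), and it implies (3) by Lemma \ref{nested}. Each of (2), (3) and (4) implies (5) by Lemma \ref{upper}.

Assume (5). We may suppose that $X$ is nonseparable. By Theorem \ref{sum} we can identify $X$ with $(\sum_{i\in I}X_i)_{c_0}$, where $I$ is uncountable and the $X_i$ are nonzero and separable. Let $\lambda_i$ be the infimum of $\|S\|\|T\|$ over all $S:X_i\to c_0$ and $T:c_0\to X_i$ such that $TS$ is the identity.

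If $J\subset I$ is countable, the sum over $J$ is separable and complemented in $X$. By (5) it is complemented in a copy of $c_0$, so $\sup_{i\in J}\lambda_i<\infty$. As $J$ is arbitrary, $\sup_{i\in I}\lambda_i<\infty$. Hence $X$ is isomorphic to a complemented subspace of $c_0(I\times\mathbb N)$, which is isometric to $c_0(I)$.

On the other hand, choosing a unit vector and a norming functional in each $X_i$ shows that $X$ contains a complemented copy of $c_0(I)$. Since $c_0(I)$ is isomorphic to the $c_0$-sum of countably many copies of itself, Pe\l czy\'nski's decomposition method gives $X\sim c_0(I)$.
\end{proof}

For WCG spaces the equivalence of (1) and (4) is due to \cite{GKL}. If $K$ is an Eberlein compactum then $C(K)$ and its complemented subspaces are WCG \cite{HMVZ}. So we also obtain a nonseparable version of the Alspach--Benyamini dichotomy.

\begin{corollary}
Let $K$ be an Eberlein compactum of weight less than $\aleph_\omega$. A complemented subspace of $C(K)$ either contains a copy of $C(\omega^\omega)$ or is isomorphic to some $c_0(\Gamma)$.
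\end{corollary}

\begin{remark}
In Theorem \ref{char} it is not enough to assume, in place of a skeleton, that every separable subspace lies in a complemented separable subspace. Pol's ladder system compactum $K$ \cite{P} has weight $\aleph_1$ and finite height. The space $C(K)$ has this complementation property and is separably injective, but it is not WCG.
\end{remark}

\section{Spaces complemented in every WCG superspace}\label{converse}

To solve Problem \ref{prob} it remains to bound the density. We compare $X$ with the spaces $C(K_m)$, where $K_m$ is the product of the one-point compactifications of the discrete sets $\omega_0,\dots,\omega_{m-1}$. The isolated points of $K_m$ form the set $I_m$, so $c_0(I_m)\subset C(K_m)$. The space $C(K_m)$ is a finite injective tensor product of spaces isomorphic to $c_0(\omega_j)$. It is therefore isomorphic to $c_0(\omega_{m-1})$ and is Hilbert generated.

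The next computation is of the kind that underlies the examples in \cite{ACGJM} and \cite{M}.

\begin{lemma}\label{lower}
Every projection $P$ from $C(K_m)$ onto $c_0(I_m)$ satisfies $\|P\|\ge2^m$.
\end{lemma}

\begin{proof}
For $i\in I_m$ and $B\subset\{0,\dots,m-1\}$ let $h_{i,B}$ be the indicator function of the clopen set $\{t\in K_m:t_j=i_j\text{ for all }j\in B\}$. Fix $\epsilon>0$. For a line $L$ with direction $j$ let
$$E_L=\{i\in L:|(Ph_{i,B})(i)|>\epsilon\text{ for some }B\text{ with }j\notin B\}.$$
If $j\notin B$, the function $h_{i,B}$ is the same for all $i\in L$. Since $P$ takes values in $c_0(I_m)$, the set $E_L$ is finite.

By Lemma \ref{lines} there is a point $i$ outside all the sets $E_L$. Then $|(Ph_{i,B})(i)|\le\epsilon$ for every proper subset $B$, while $(Ph_{i,B})(i)=1$ for the full set $B$. The function
$$h=\prod_{j<m}(2h_{i,\{j\}}-1)=\sum_B(-1)^{m-|B|}2^{|B|}h_{i,B}$$
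has norm one, and $(Ph)(i)\ge2^m-3^m\epsilon$.
\end{proof}

For the sharp constant we need almost isometric, almost contractively complemented copies of $c_0(\omega_n)$. The proof starts with James's blocking argument \cite{J}.

\begin{lemma}\label{james}
Let $X$ be a WLD space that satisfies $(*)$, and suppose that $n\ge1$ and $\dens X\ge\aleph_n$. For every $\delta>0$ there are operators $S:c_0(\omega_n)\to X$ and $T:X\to c_0(\omega_n)$ such that $TS$ is the identity and $\|S\|\|T\|\le1+\delta$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{step} to a countably supporting set of $X$. By \eqref{czero}, $X$ is isomorphic to the $c_0$-sum of the spaces $[A_\alpha]$. By \eqref{mono}, the natural projection $Q_\beta$ onto $[\bigcup_{\alpha<\beta}A_\alpha]$ has norm at most one. For $\beta<\omega_n$ the range of $Q_\beta$ is WLD and has density at most $\aleph_{n-1}$. It embeds in $c_0(\omega_{n-1})$ by Theorem \ref{sum}, so
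\begin{equation}\label{dual}
\dens Q_\beta^*X^*\le\aleph_{n-1}.
\end{equation}

Choose unit vectors $x_\alpha\in[A_\alpha]$. For $\beta<\omega_n$ let $M_\beta$ be the supremum of the norms of the finite sums $\sum a_\alpha x_\alpha$ with $\beta\le\alpha<\omega_n$ and $|a_\alpha|\le1$. The numbers $M_\beta\in[1,C+1]$ are nonincreasing. Hence they equal a constant $M$ for all $\beta$ beyond some $\beta_0<\omega_n$.

Fix $\epsilon\in(0,1)$. For each limit ordinal $\xi\in(\beta_0,\omega_n)$ choose such a sum $y_\xi$, with indices in an interval $[\xi,\xi')$ where $\xi'<\omega_n$, such that $\|y_\xi\|>(1-\epsilon)M$. Choose $y_\xi^*\in B_{X^*}$ with $y^*_\xi(y_\xi)=\|y_\xi\|$ and $Q_{\xi'}^*y^*_\xi=y^*_\xi$. Since $X^*$ is isomorphic to the $\ell_1$-sum of the spaces $[A_\alpha]^*$, there is $\beta(\xi)<\xi$ with
$$\|Q_\xi^*y_\xi^*-Q_{\beta(\xi)}^*y_\xi^*\|<\epsilon.$$
By Fodor's lemma $\beta(\xi)$ is constant on a set of cardinality $\aleph_n$. By \eqref{dual} and the regularity of $\aleph_n$, this set has a subset $\Xi$ of cardinality $\aleph_n$ such that
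$$\|Q_\xi^*y_\xi^*-Q_\eta^*y_\eta^*\|<3\epsilon\qquad(\xi,\eta\in\Xi).$$
Passing to a further subset, we may assume that the intervals $[\xi,\xi')$, $\xi\in\Xi$, are pairwise disjoint.

Put $z_\xi^*=y_\xi^*-Q_\xi^*y_\xi^*$. This functional vanishes on $[A_\alpha]$ unless $\alpha\in[\xi,\xi')$. Moreover $z^*_\xi(y_\xi)=\|y_\xi\|$, and $\|z_\xi^*-z_\eta^*\|\le2+3\epsilon$ for $\xi,\eta\in\Xi$. Split $\Xi$ into pairs $\{\xi_i,\eta_i\}$, $i<\omega_n$. With $(e_i)$ the unit vector basis of $c_0(\omega_n)$, define
$$Se_i=y_{\xi_i}-y_{\eta_i},\qquad(Tx)(i)=\frac{(z^*_{\xi_i}-z^*_{\eta_i})(x)}{\|y_{\xi_i}\|+\|y_{\eta_i}\|}.$$
Then $\|S\|\le M$ and $\|T\|\le(2+3\epsilon)/(2(1-\epsilon)M)$. The operator $T$ takes values in $c_0(\omega_n)$, because $Tx$ is finitely supported for a dense set of $x$. Finally $TSe_i=e_i$ for all $i$, and it remains to take $\epsilon$ small.
\end{proof}

\begin{theorem}\label{main}
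Let $\mathcal C$ be the class of Hilbert generated, of WCG, or of WLD spaces, and let $X\in\mathcal C$.
\begin{enumerate}
\item $X$ is complemented in every member of $\mathcal C$ containing it if and only if $X\sim c_0(\Gamma)$ with $|\Gamma|<\aleph_\omega$.
\item If $X$ is $\lambda$-complemented in every member of $\mathcal C$ containing it, $n\ge1$ and $\dens X\ge\aleph_n$, then $\lambda\ge2^{n+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sufficiency in (1) is Theorem \ref{sobczyk}. From now on suppose that $X$ is infinite dimensional and complemented in every member of $\mathcal C$ containing it.

Let $Z$ be Hilbert generated, let $Y\subset Z$ be a subspace, and let $S:Y\to X$ have norm one. The push-out
$$(X\oplus_1Z)/\{(Sy,-y):y\in Y\}$$
belongs to $\mathcal C$ and contains $X$ isometrically. Composing the natural map of $Z$ into it with a projection onto $X$ gives an extension $\widetilde S:Z\to X$ of $S$. Under the hypothesis of (2) we get $\|\widetilde S\|\le\lambda$. In particular $X$ is separably injective, so it satisfies $(*)$ by Lemma \ref{upper}.

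Suppose that $\dens X\ge\aleph_\omega$. By Lemma \ref{step}, $X$ is isomorphic to a $c_0$-sum of at least $\aleph_\omega$ nonzero spaces. So it contains a complemented copy of $c_0(\omega_\omega)$. Consider
$$Y=\Big(\sum_mc_0(I_m)\Big)_{c_0}\subset Z=\Big(\sum_mC(K_m)\Big)_{c_0}.$$
The space $Y$ is isometric to $c_0(\omega_\omega)$, and $Z$ is Hilbert generated. Take $S:Y\to X$ and $T:X\to Y$ with $TS$ the identity. Then $T\widetilde S$ is a projection from $Z$ onto $Y$. It induces uniformly bounded projections from $C(K_m)$ onto $c_0(I_m)$, contrary to Lemma \ref{lower}. Thus $\dens X<\aleph_\omega$, and Theorem \ref{char} completes the proof of (1).

For (2) identify $c_0(\omega_n)$ with $c_0(I_{n+1})\subset C(K_{n+1})$, and take $S$ and $T$ from Lemma \ref{james}. Then $T\widetilde S$ is a projection from $C(K_{n+1})$ onto $c_0(I_{n+1})$ of norm at most $\lambda(1+\delta)$. Lemma \ref{lower} gives $\lambda(1+\delta)\ge2^{n+1}$, and $\delta>0$ is arbitrary.
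\end{proof}

\section{A separably injective WCG space that is not complemented in any $C(K)$}\label{example}

By an \emph{M-space} we mean a closed sublattice of a $C(K)$ space. Benyamini proved that separable M-spaces are isomorphic to $C(K)$ spaces \cite{B1} and gave a nonseparable counterexample \cite{B2}. We borrow his idea of damping limits by a small factor and apply it to the lines of $I_m$.

Fix $m\ge1$ and put $\theta=m^{-1/2}$. Define $V:c_0(J_m)\to\ell_\infty(I_m)$ by $(Vg)(i)=\sum_{L\ni i}g(L)$, and let
$$X_m=\{(f,g)\in\ell_\infty(I_m)\oplus_\infty c_0(J_m):f-\theta Vg\in c_0(I_m)\}.$$

\begin{lemma}\label{basic}
The space $X_m$ is an M-space isomorphic to $c_0(\omega_{m-1})$. The map $(f,g)\mapsto g$ has kernel $c_0(I_m)$ and induces an isometry of $X_m/c_0(I_m)$ onto $c_0(J_m)$.
\end{lemma}

\begin{proof}
The map $(f,g)\mapsto(f-\theta Vg,g)$ is an isomorphism of $X_m$ onto $c_0(I_m)\oplus c_0(J_m)$, which gives the isomorphic type.

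Let $g$ be finitely supported, and let $F$ be the finite set of points that lie on at least two lines in its support. Then $|Vg|=V|g|$ off $F$. By continuity, $|Vg|-V|g|\in c_0(I_m)$ for all $g\in c_0(J_m)$. Hence $(|f|,|g|)\in X_m$ whenever $(f,g)\in X_m$.

For finitely supported $g$, let $f$ equal $\theta Vg$ off $F$ and $0$ on $F$. Then $(f,g)\in X_m$ and $\|(f,g)\|=\|g\|$. Such $g$ are dense in $c_0(J_m)$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{factor}
If $K$ is compact and $S:X_m\to C(K)$ and $T:C(K)\to X_m$ are operators such that $TS$ is the identity, then $\|S\|\|T\|\ge\sqrt m/3$.
\end{lemma}

\begin{proof}
Assume that $\|S\|=1$ and put $\lambda=\|T\|$. The space $X_m$ contains the unit vectors $e_i=(1_{\{i\}},0)$ and $u_L=(\theta1_L,1_{\{L\}})$. Let $\rho(t)=\max\{-1,\min\{1,t\}\}$ and define
$$h_L=\rho\circ(\theta^{-1}Su_L)\in C(K),\qquad Th_L=(f_L,g_L).$$
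Since $\|h_L\|\le1$, we have $\|g_L\|\le\lambda$. For $i\in L$,
$$f_L(i)=\theta g_L(L)+(f_L-\theta Vg_L)(i)+\theta\sum_{L'\ni i,\ L'\ne L}g_L(L').$$
As functions of $i$, the last two terms belong to $c_0(L)$. For the last one this holds because $g_L\in c_0(J_m)$ and each $L'\ne L$ meets $L$ in at most one point. Therefore
$$E_L=\{i\in L:|f_L(i)|>2\theta\lambda\}$$
is finite.

By Lemma \ref{lines} there is a point $i$ outside all the sets $E_L$. Let $L_1,\dots,L_m$ be the lines through $i$. For $h\in C(K)$ let $\mu(h)$ be the value at $i$ of the first component of $Th$. Then
\begin{equation}\label{mu}
\|\mu\|\le\lambda,\qquad\mu(Se_i)=1,\qquad|\mu(h_{L_k})|\le2\theta\lambda\quad(1\le k\le m).
\end{equation}

The vectors $w_k=u_{L_k}-\theta e_i$ have norm one and disjoint supports. So $\|\sum_k\pm w_k\|=1$ for all choices of signs, and $\sum_k|Sw_k|\le1$ on $K$. Since $\rho$ is $1$-Lipschitz and $\rho\circ Se_i=Se_i$,
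$$|h_{L_k}-Se_i|=|\rho\circ(Se_i+\theta^{-1}Sw_k)-\rho\circ Se_i|\le\theta^{-1}|Sw_k|.$$
Averaging over $k$ gives
$$\Big\|\frac1m\sum_{k=1}^mh_{L_k}-Se_i\Big\|\le\frac1{m\theta}=\theta.$$
Together with \eqref{mu} this yields $1\le2\theta\lambda+\theta\lambda=3\lambda/\sqrt m$.
\end{proof}

\begin{theorem}\label{ex}
There is a Hilbert generated, separably injective M-space of density $\aleph_\omega$ that is not isomorphic to a complemented subspace of any $C(K)$ space.
\end{theorem}

\begin{proof}
Let $X=(\sum_mX_m)_{c_0}$. By Lemma \ref{basic} it is a Hilbert generated M-space of density $\aleph_\omega$. By the same lemma, the quotient of $X$ by the subspace $(\sum_mc_0(I_m))_{c_0}$ is isometric to $(\sum_mc_0(J_m))_{c_0}$. The subspace and the quotient are both of the form $c_0(\Gamma)$, so $X$ is separably injective.

If the identity of $X$ factored through some $C(K)$, then the identities of the spaces $X_m$ would factor through $C(K)$ with bounded constants. This contradicts Lemma \ref{factor}.
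\end{proof}

\begin{remark}
By Lemma \ref{upper} this space satisfies conditions (2) and (5) of Theorem \ref{char}, and it fails conditions (1) and (3). Thus the bound on the density in that theorem cannot be relaxed, even for Hilbert generated Banach lattices.
\end{remark}

\section{Open questions}\label{open}

Theorem \ref{main} holds in all densities, but the separably injective WCG spaces of density at least $\aleph_\omega$ remain unclassified. Theorem \ref{ex} rules out the obvious linear answers, though not a nonlinear one. By Lemma \ref{upper} and Sobczyk's theorem, a WCG space that is Lipschitz isomorphic to some $c_0(\Gamma)$ is separably injective.

\begin{problem}
Is every separably injective WCG space Lipschitz isomorphic to some $c_0(\Gamma)$?
\end{problem}

One can also ask what happens when the obstruction found in Theorem \ref{ex} is excluded by hypothesis.

\begin{problem}
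Let $X$ be a separably injective WCG space that is complemented in a $C(K)$ space. Is $X$ isomorphic to $C(L)$ for a scattered Eberlein compactum $L$ of finite height?
\end{problem}

By Theorem \ref{char} both questions have affirmative answers in densities less than $\aleph_\omega$. The same theorem shows that no space of smaller density has all the properties listed in Theorem \ref{ex}. We do not know whether this remains so without separable injectivity.

\begin{problem}
Is every WCG M-space of density $\aleph_1$ isomorphic to a $C(K)$ space?
\end{problem}

\end{document}
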